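# Hilbert's Fifth Problem for Geodesic Coarse Groups

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that every coarsely geodesic coarse group of finite asymptotic dimension is isomorphic to $\mathbb R^n$. No local finiteness is assumed, and the multiplication need only be associative up to bounded error.

For groups in the usual sense a much weaker hypothesis suffices. The word metric of any conjugation invariant generating set of any group either fails property A, or is quasi-isometric to $\mathbb R^n$ by means of $n$ homogeneous quasimorphisms.

# 1. Introduction

## 1.1 Background and Motivation

**Coarse groups.** A coarse group is a coarse space with a controlled multiplication for which the group axioms hold up to uniformly bounded error. Their theory was founded by Leitner and Vigolo [LV], whose terminology we follow. In particular, ordinary groups are called *set-groups*.

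A coarse group is *coarsely geodesic* if its coarse structure is that of a connected graph. The main examples are set-groups with a *bi-invariant word metric*, that is, the word metric of a conjugation invariant generating set, which may be infinite. These are precisely the coarsely geodesic coarsifications of set-groups [LV, §8.2]. They include commutator lengths, fragmentation norms [BIP] and all Cayley graphs of abelian groups. Up to quasi-isometry, they also include every bi-invariant length metric, such as Hofer's.

**The classification problem.** The structure theory of topological groups rests on the solution of Hilbert's fifth problem: a locally compact, locally connected group of finite dimension is a Lie group [MZ]. Leitner and Vigolo call for a structure theory of coarse groups, and they expect those of finite asymptotic dimension to be well behaved [LV, §7.5]. It is thus natural to ask what these are.

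The geodesic examples that have been understood are of two kinds. Some are Euclidean, such as finitely generated nilpotent groups with their bi-invariant word metrics [BGKM]. Certain coarse kernels related to stable commutator length are Euclidean as well [KKMMM]. Others are infinite-dimensional, which is usually shown by using quasimorphisms to embed $\mathbb Z^m$ for every $m$ [BGKM, CDGPW].

These methods do not rule out intermediate examples. A bi-invariant Cayley graph is typically locally infinite, and locally infinite graphs can have small dimension. Moreover, an unbounded group need not come with any quasimorphism. We will show that there are nevertheless no intermediate examples.

**Earlier work.** The closest results we know assume some compactness. A compactly generated locally compact group with relatively compact conjugacy classes is $\mathbb R^a\times\mathbb Z^b$ modulo a compact subgroup [GM]. Hrushovski [Hr] models every approximate subgroup on a locally compact group, which is closely related to the case of set-groups of bounded geometry. Nowak [No] proved that the Hamming cubes fail property A, which settles the basic infinite-dimensional example.

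## 1.2 On this Manuscript

Section 2 explains how to compute with a multiplication that is not associative. In Section 3 we show that a large-scale doubling condition forces a geodesic coarse group to be Euclidean. Sections 4 and 5 derive that condition from finite dimension and from property A respectively. Besides elementary facts from [LV], the two main proofs use only the Hex theorem [Ga].

Several ingredients have classical ancestors. Multiplying paths together in order to use finite dimension goes back to Gleason and Palais [GP]. Lemma 3.2 is an approximate form of the fact that the centre of a finitely generated group with finite conjugacy classes has finite index [Ne]. Proposition 5.5 adapts the proof of Dietzmann's lemma. The passage from homogeneous length functions to Banach spaces appears in [Po].

## 1.3 List of Findings

**Finite-dimensional coarse groups.** Our first result is a coarse counterpart of Hilbert's fifth problem.

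**Theorem A.** *A coarsely geodesic coarse group of asymptotic dimension $n<\infty$ is isomorphic, as a coarse group, to $\mathbb R^n$.*

In particular, such a coarse group is coarsely abelian, has bounded geometry, and is isomorphic to a coarsified set-group. Whether the last property holds in general is asked in [LV, Chapter 11].

**Bi-invariant word metrics.** Property A [Yu] is a weak form of amenability, far more permissive than finite dimension. For instance, all amenable, hyperbolic and linear finitely generated groups have it for their usual word metrics. For bi-invariant word metrics the two conditions turn out to coincide.

Given a generating set $S$ of $G$, let $Q_S(G)$ be the space of homogeneous quasimorphisms $G\to\mathbb R$ that are bounded on $S$.

**Theorem B.** *Let $G$ be a set-group with the word metric of a conjugation invariant generating set $S$. The following are equivalent:*

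1. *$G$ is isomorphic to some $\mathbb R^n$ as a coarse group;*
2. *$G$ has finite asymptotic dimension;*
3. *$G$ has property A;*
4. *$G$ has bounded geometry.*

*When they hold, $Q_S(G)$ has dimension $n$, and any basis $\phi_1,\dots,\phi_n$ of it gives a quasi-isometry $(\phi_1,\dots,\phi_n)\colon G\to\mathbb R^n$.*

**Some consequences.** The following are proved in Section 6.

**Corollary C.** *In the setting of Theorem B, the asymptotic dimension of $G$ is either $\dim Q_S(G)$ or infinite. If $Q_S(G)=0$, then $G$ is bounded or fails property A. The latter dichotomy applies to:*

- *every Cayley graph of $\mathbb Z$ with respect to an infinite generating set;*
- *every bi-invariant word metric on an irreducible lattice in a connected higher rank semisimple Lie group with finite centre and no compact factors.*

The question of Gal and Kędra [GK] on the boundedness of such lattices is therefore equivalent to a question about property A.

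**Corollary D.** *Let $\Gamma$ be a finitely generated group with its usual word metric. Assume that $\Gamma$ is coarsely equivalent to a coarsified set-group, or that it has finite asymptotic dimension and is coarsely equivalent to a coarse group. Then $\Gamma$ is virtually abelian.*

**Corollary E.** *Every coarse homomorphism from a coarsely connected coarse group to a coarsely geodesic coarse group of finite asymptotic dimension has a coarse kernel.*

For geodesic targets and connected domains, this confirms an expectation stated in [LV, §7.5].

# 2. Computing in a Geodesic Coarse Group

Let $G$ be a coarsely geodesic coarse group, with fixed representatives for its operations. We write $xy$ for the product and set ${}^gx=(gx)g^{-1}$. Let $d_0$ be the path metric of a connected graph with vertex set $G$ that induces the coarse structure.

We first make the metric almost invariant, as suggested in [LV, §B.3].

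**Lemma 2.1.** *There are a metric $d$ on $G$ and constants $L\ge1$, $A\ge0$ such that $d_0\le d\le Ld_0$, the group axioms hold up to $d$-distance $A$, and*
$$d(xy,x'y')\le d(x,x')+d(y,y')+A. \tag{1}$$

*Proof.* The multiplication is controlled and $d_0$ is a graph metric. Hence all left and right multiplications are $\lambda$-Lipschitz for some $\lambda\geq 1$. Set
$$d(x,y)=\max\Big\{d_0(x,y),\ \sup_{g,h}d_0\big((gx)h,(gy)h\big)\Big\}.$$
Then $d_0\le d\le\lambda^2d_0$.

The elements $(g(ux))h$, $(g(xu))h$, $ux$ and $xu$ are uniformly close to $((gu)x)h$, $(gx)(uh)$, $(ux)e$ and $(ex)u$ respectively. So multiplying by $u$ on either side increases $d$ by at most a uniform additive constant. The triangle inequality gives (1). ∎

For a bi-invariant word metric we take $d=d_0$, $L=1$ and $A=0$.

**Convention 2.2.** We write $|x|=d(e,x)$ and $B(r)=\{x:|x|\le r\}$. Constants implicit in $O(\cdot)$ depend only on $G$ and on any subscripts. We write $x\approx y$ if $d(x,y)=O(1)$.

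If two bracketed expressions represent the same element of a free group, one is turned into the other by finitely many uses of the axioms. Their values in $G$ are therefore at a distance bounded in terms of the expressions alone. We use this freely for expressions of bounded length. Together with (1), it shows that each of
$$d(gx,gy),\qquad d(xg,yg),\qquad d(x^{-1},y^{-1}),\qquad |x^{-1}y|$$
equals $d(x,y)+O(1)$. It also gives $d({}^gx,x)\le2|g|+O(1)$.

Long products need more care. Unless stated otherwise they are bracketed from the left. We set $x^0=e$ and $x^{p+1}=x^px$.

**Lemma 2.3.** *Every bracketing of $x_1\cdots x_m$ is within $2Am$ of $(\cdots((ex_1)x_2)\cdots)x_m$.*

*Proof.* Let $T$ be a bracketing. We claim that for every $w$, the element $wT$ is within $2A(m-1)$ of $(\cdots(wx_1)\cdots)x_m$. If $T=T_1T_2$, replace $w(T_1T_2)$ by $(wT_1)T_2$, at cost $A$. Then apply induction to $T_1$, with an extra cost $A$ from (1), and then to $T_2$. This proves the claim. Now take $w=e$. ∎

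**Lemma 2.4.** *Let $r$ be large enough and $|y|\ge r$. There is a sequence $e=y_0,\dots,y_m=y$ whose steps $s_t=y_{t-1}^{-1}y_t$ lie in $B(r)$, with*
$$|y|\le mr\le4L|y|.$$

*Proof.* Take every $\lfloor r/2L\rfloor$-th vertex of a $d_0$-geodesic from $e$ to $y$, together with its endpoint. Consecutive points are at $d$-distance at most $r/2$, and $m\le 3L|y|/r+1$. ∎

We call such a sequence an *$r$-chain* for $y$.

**Definition 2.5.** We say that $G$ is *doubling* if for every $\varepsilon>0$ there is a $k$ such that, for all large $r$, the ball $B(r)$ is covered by $k$ balls of radius $\varepsilon r$.

The centres may be taken in $B(r)$. Equivalently, the $\varepsilon r$-separated subsets of $B(r)$ have size bounded in terms of $\varepsilon$ when $r$ is large.

# 3. Doubling Coarse Groups are Euclidean

**Theorem 3.1.** *If $G$ is doubling, there is a coarse homomorphism $\pi\colon G\to\mathbb R^n$ that is a quasi-isometry. In particular, $G$ is isomorphic to $\mathbb R^n$.*

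We assume that $G$ is doubling throughout this section.

## 3.1 Commutators are sublinear

Set $\kappa(y)=\sup_g d(gy,yg)$. Note that $\kappa(y)\le2|y|+O(1)$.

**Lemma 3.2.** *We have $\kappa(y)=o(|y|)$ as $|y|\to\infty$.*

*Proof.* Fix $\delta>0$ and a large $r$. Choose a finite set $F\subseteq B(r)$ that is $\delta r$-dense in $B(r)$. Partition $B(2r)$ into finitely many sets of diameter at most $\delta r$.

Every ${}^gf$ with $f\in F$ lies in $B(2r)$. Declare $g$ and $h$ equivalent if ${}^gf$ and ${}^hf$ lie in the same piece for all $f\in F$. There are finitely many equivalence classes. For equivalent $g,h$ we have
$$d({}^gs,{}^hs)\le3\delta r+O(1)\qquad\forall s\in B(r).$$

Let $|y|\ge r$ and take an $r$-chain for $y$. Since ${}^gy_t\approx({}^gy_{t-1})({}^gs_t)$, induction on $t$ gives
$$d({}^gy,{}^hy)\le m\big(3\delta r+O(1)\big)\le4\delta rm\le16L\delta|y|.$$

Choose one representative in each class, and let $R$ bound their norms. Taking $h$ to be the representative of the class of $g$, we obtain
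$$d({}^gy,y)\le16L\delta|y|+2R+O(1)\qquad\forall g\in G.$$
As $d(gy,yg)=d({}^gy,y)+O(1)$ and $\delta$ is arbitrary, the lemma follows. ∎

## 3.2 Powers grow linearly

The next argument sorts the steps of a chain, and so assigns to each element a direction in a finite-dimensional simplex. If a much longer element has almost the same direction as $y$, it must be close to a power of $y$.

**Proposition 3.3.** *Let $c=1/8L$. There is a constant $C$ such that*
$$|y^p|\ge p\,(c|y|-C)\qquad\forall y\in G,\ \forall p\ge1.$$

*Proof.* Let $\varepsilon=1/160L$ and let $k$ be given by doubling. Take $r$ large, and choose $f_1,\dots,f_k\in B(r)$ that are $\varepsilon r$-dense in $B(r)$. For $v\in\mathbb N^k$ define
$$\Sigma(v)=(f_1^{v_1})\cdots(f_k^{v_k}).$$

Let $\mathbf 1_i$ be the $i$-th basis vector. Let $U$ be the product of the first $i$ factors of $\Sigma(v)$ and $W$ the product of the others. Then $\Sigma(v)f_i$ and $\Sigma(v+\mathbf 1_i)$ are within $O_k(1)$ of $U(Wf_i)$ and $U(f_iW)$ respectively. Since $k$ does not depend on $r$, Lemma 3.2 allows us to fix $r$ so large that
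$$d\big(\Sigma(v)f_i,\Sigma(v+\mathbf 1_i)\big)\le\kappa(f_i)+O_k(1)\le\varepsilon r. \tag{2}$$
We also take $\varepsilon r$ larger than the additive constants that occur below. In particular, $\Sigma$ is $2r$-Lipschitz for the $\ell^1$-metric.

For each $y$ with $|y|\ge r$, choose an $r$-chain and let $m(y)$ be its number of steps. Assign to each step an $f_i$ within $\varepsilon r$ of it. Let $v(y)\in\mathbb N^k$ count how often each $f_i$ is used, so that $\|v(y)\|_1=m(y)$. Induction along the chain, using (1) and (2), gives
$$d\big(\Sigma(w)y,\Sigma(w+v(y))\big)\le3\varepsilon r\,m(y)\qquad\forall w\in\mathbb N^k.$$
Induction on $p$ then gives
$$d\big(y^p,\Sigma(p\,v(y))\big)\le4\varepsilon r\,p\,m(y)\qquad\forall p\ge1. \tag{3}$$

Partition the standard simplex of $\mathbb R^k$ into finitely many cells of $\ell^1$-diameter at most $\varepsilon$. Sort the elements with $|y|\geq r$ into classes according to the cell containing $v(y)/m(y)$. The union of $B(r)$ and the bounded classes is bounded, and on it the proposition holds by taking $C$ large. So we may assume that the class of $y$ is unbounded.

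Take $z$ in this class with $|z|$ large, and set $p=\lfloor m(z)/m(y)\rfloor$. Then
$$\|v(z)-p\,v(y)\|_1\le\varepsilon m(z)+m(y).$$
Apply (3) to $z^1$ and to $y^p$, and use that $\Sigma$ is $2r$-Lipschitz. For $|z|$ large we get
$$d(z,y^p)\le10\varepsilon r\,m(z)+2r\,m(y)+A\le\tfrac14|z|+2r\,m(y)+A\le\tfrac12|z|.$$
Hence
$$|y^p|\ge\frac{|z|}2\ge\frac{r\,m(z)}{8L}\ge\frac{p\,r\,m(y)}{8L}\ge cp|y|.$$
This holds for arbitrarily large $p$.

Finally, fix any $p_0\ge1$. Group the factors of $y^p$ into blocks of length $p_0$. Lemma 2.3 and (1) give
$$|y^p|\le\frac p{p_0}|y^{p_0}|+p_0|y|+O(p).$$
Dividing by $p$ and letting $p\to\infty$, we obtain $c|y|\le|y^{p_0}|/p_0+O(1)$. ∎

## 3.3 Commutators are bounded

**Proposition 3.4.** *The coarse group $G$ is coarsely abelian: $xy\approx yx$ for all $x,y$.*

*Proof.* Put $z={}^xy$ and $u=y^{-1}z$. Then $z\approx yu$ and $|u|=d(xy,yx)+O(1)$. For $p\ge1$, induction gives
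$$d\big(z^p,{}^x(y^p)\big)=O(p),\qquad d(z^p,u^py^p)\le p\,\kappa(u)+O(p).$$
For the second estimate, note that $(u^py^p)z\approx u^p(y^{p+1}u)$. This is within $\kappa(u)+O(1)$ of $u^p(uy^{p+1})\approx u^{p+1}y^{p+1}$.

Since $d({}^x(y^p),y^p)\le2|x|+O(1)$, it follows that
$$|u^p|=d(u^py^p,y^p)+O(1)\le p\,\kappa(u)+2|x|+O(p).$$
Divide by $p$ and let $p\to\infty$. Proposition 3.3 yields $c|u|\le\kappa(u)+O(1)$. By Lemma 3.2, this bounds $|u|$ independently of $x$ and $y$. ∎

From now on we may also use identities of abelian groups, with an error depending only on the identity.

## 3.4 Linearization

*Proof of Theorem 3.1.* Let $\sigma(x)=xx$. By (1) and Proposition 3.4,
$$d(\sigma x,\sigma y)\le2d(x,y)+A,\qquad\sigma(xy)\approx(\sigma x)(\sigma y). \tag{4}$$

Let $v=\sum n_i[x_i]$ belong to the free abelian group on the set $G$. Let $w_j(v)$ be the product of $|n_i|$ copies of each $(\sigma^jx_i)^{\operatorname{sgn}n_i}$, in a fixed order. The three elements $w_{j+1}(v)$, $\sigma(w_j(v))$ and $w_j(2v)$ are at mutual distance $O_v(1)$.

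Thus $|w_{j+1}(v)|\le2|w_j(v)|+C_v$ for some constant $C_v$. The sequence $2^{-j}(|w_j(v)|+C_v)$ is then non-increasing, so we may define
$$\|v\|=\lim_{j\to\infty}2^{-j}|w_j(v)|.$$
This function is symmetric and subadditive, and satisfies $\|2v\|=2\|v\|$. It follows that $\|mv\|=|m|\,\|v\|$ for all $m\in\mathbb Z$. It therefore extends to a seminorm on the rational span. The Hausdorff completion of that span is a real Banach space $E$.

Define $\pi\colon G\to E$ by $\pi(x)=[x]$. Then $\pi(\sigma x)=2\pi(x)$. Iterating (4) gives
$$\|\pi(x)-\pi(y)\|\le d(x,y)+A,\qquad\|\pi(xy)-\pi(x)-\pi(y)\|\le C_1$$
for some constant $C_1$. The element $\sigma^jx$ is a bracketing of $2^j$ copies of $x$. So Lemma 2.3 and Proposition 3.3 give $\|\pi(x)\|\ge c|x|-O(1)$. Hence $\pi$ is a coarse homomorphism and a quasi-isometric embedding.

For $v$ as above, $2^jv=\sum n_i\pi(\sigma^jx_i)$ is within $O_v(1)$ of $\pi(w_j(v))$. The dyadic multiples of such $v$ are dense in $E$. Therefore
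$$2^{-j}\operatorname{dist}\big(2^ju,\pi(G)\big)\longrightarrow0\qquad\forall u\in E. \tag{5}$$

Let $0<\eta\le1$, and take a finite $\eta$-separated subset of the unit ball of $E$. For large $j$, (5) produces a $(2^j\eta/3)$-separated subset of $B(O(2^j))$ of the same size. By doubling, this size is bounded in terms of $\eta$. So the unit ball of $E$ is totally bounded, and $E$ is finite-dimensional.

It remains to show that $\pi(G)$ is coarsely dense, and we may assume $E\ne0$. Let $u_1,\dots,u_q$ be $\frac14$-dense in the unit sphere. By (5) there are $\rho\ge2C_1+2$ and $t_i\in G$ with $\|\pi(t_i)-\rho u_i\|\le\rho/4$.

Suppose that $u\in E$ and $x\in G$ satisfy $\|u-\pi(x)\|\ge\rho$. Choose $u_i$ within $\frac14$ of the unit vector in the direction of $u-\pi(x)$. Then
$$\|u-\pi(xt_i)\|\le\|u-\pi(x)\|-\rho/2+C_1\le\|u-\pi(x)\|-1.$$
Repeating this, we find a point of $\pi(G)$ within $\rho$ of $u$.

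A coarse homomorphism that is a coarse equivalence is an isomorphism [LV, §5.2], so the proof is complete. ∎

# 4. Grids of Independent Paths

We now show that if a ball contains many separated points, then $G$ contains a grid whose opposite faces stay apart. Write $[q]=\{0,\dots,q\}$.

**Lemma 4.1.** *For every $N\ge1$ there is a constant $a_N\geq 0$, and for every $\theta>0$ a number $K=K(N,\theta)$, with the following property. Let $q\ge1$ be an integer and $s\ge q/\theta$. If $B(q)$ contains $K$ points at mutual distance at least $s$, then there is a map $\Phi\colon[q]^N\to G$ such that:*

1. *$d(\Phi(t),\Phi(t'))\le L\|t-t'\|_1+a_N$ for all $t,t'$;*
2. *$d(\Phi(t),\Phi(t'))\ge s/4-a_N$ whenever $t_j=0$ and $t'_j=q$ for some $j$.*

*For a bi-invariant word metric, $L=1$ and $a_N=0$.*

*Proof.* Call the points $x_1,\dots,x_K$. Choose $L$-Lipschitz paths $\alpha_i\colon[q]\to G$ from $e$ to $x_i$. For a set of indices $I=\{i_1<\dots<i_N\}$, put
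$$\Phi_I(t)=\alpha_{i_1}(t_1)\cdots\alpha_{i_N}(t_N).$$
Every $\Phi_I$ satisfies item 1. We find one that satisfies item 2 by counting.

Let $I'$ be a set of $N-1$ indices, cut into an initial and a final segment in one of the $N$ possible ways. For $t\in[q]^{I'}$, let $a(t)$ and $b(t)$ be the ordered products of the $\alpha_i(t_i)$ over the two segments, an empty product being $e$. Define
$$\Psi(t,t')=a(t')^{-1}\,a(t)\,b(t)\,b(t')^{-1}.$$
This map is $L$-Lipschitz for the $\ell^1$-metric, up to an additive constant $b_N$.

Cut $[q]$ into at most $8NL\theta+1$ intervals of diameter at most $s/8NL$. This cuts the domain of $\Psi$ into at most $M=(8NL\theta+1)^{2N}$ boxes. The image of each box has diameter at most $s/4+b_N$.

Say that $I'$ *captures* the index $i$ if $x_i$ is within $s/4-b_N$ of a value of one of the $N$ maps $\Psi$ associated with $I'$. Two points captured through the same box are less than $s$ apart. So $I'$ captures at most $NM$ indices.

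The number of $N$-element sets $I$ in which some $i$ is captured by $I\smallsetminus\{i\}$ is therefore at most $NM\binom K{N-1}$. This is less than $\binom KN$ once $K\ge N^2M+N$. Fix an $I$ for which no such capture occurs.

Suppose $t_j=0$ and $t'_j=q$. Cut $I\smallsetminus\{i_j\}$ at $i_j$. Then $\Phi_I(t)$ and $\Phi_I(t')$ are within $O_N(1)$ of $a(t)b(t)$ and $a(t')x_{i_j}b(t')$ respectively. Hence
$$d\big(\Phi_I(t),\Phi_I(t')\big)=d\big(\Psi(t,t'),x_{i_j}\big)+O_N(1)\ge s/4-O_N(1).$$
For a bi-invariant word metric all the error terms vanish. ∎

We use two standard facts.

- A metric space has asymptotic dimension at most $n$ if and only if, for every $\rho$, it has a colouring with $n+1$ colours such that all monochromatic sequences with steps at most $\rho$ have diameter at most some $D=D(\rho)$.
- *The Hex theorem* [Ga]. If $[q]^N$ is coloured with $N$ colours, then some monochromatic sequence with steps of $\ell^\infty$-length $1$ joins two opposite faces.

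*Proof of Theorem A.* Let $N=n+1$. Fix a colouring of $G$ and a bound $D$ as above, for $\rho=LN+a_N$.

Let $\varepsilon>0$ and let $r$ be large. Suppose that $B(r)$ contains $K(N,2/\varepsilon)$ points that are $\varepsilon r$-separated. Apply Lemma 4.1 with $q=\lceil r\rceil$ and $s=\varepsilon r$, and pull the colouring back along $\Phi$.

The Hex theorem gives a monochromatic sequence joining opposite faces. Its image has steps at most $\rho$, so its endpoints are within $D$. By item 2 of the lemma, $\varepsilon r/4-a_N\le D$, which is false for large $r$.

Hence $G$ is doubling. By Theorem 3.1 it is isomorphic to a Euclidean space, whose dimension must be $\operatorname{asdim}G=n$. ∎

# 5. Bi-invariant Word Metrics with Property A

In this section $G$ is a set-group with a bi-invariant word metric. It has *bounded geometry* if there is an $r_0$ such that every ball is covered by finitely many balls of radius $r_0$.

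We say that $G$ has *property A* if for all $R,\varepsilon>0$ there are a radius $T$ and finitely supported probability measures $\mu_x$ on $B(x,T)$, for $x\in G$, such that
$$\|\mu_x-\mu_y\|_1\le\varepsilon\quad\text{whenever }d(x,y)\le R.$$
Yu's original definition implies this one, by normalising.

## 5.1 Sparsification

We only need the following consequence of property A. It is a single-scale form of the metric sparsification property of [CTWY].

**Definition 5.1.** We say that $G$ is *sparsifiable* if there are $\gamma>0$ and $D$ with the following property. For every finitely supported probability measure $\nu$ on $G$, there are sets $U_i$ of diameter at most $D$, at mutual distance greater than $4$, with $\nu(\bigcup U_i)\ge\gamma$.

For spaces of bounded geometry, the passage from property A to sparsification is in [BNSWW]. We cannot assume bounded geometry, so we give an argument that uses property A at two scales.

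**Lemma 5.2.** *If $G$ has finite asymptotic dimension or property A, then it is sparsifiable.*

*Proof.* In the first case, take a colouring for $\rho=4$ and use the $4$-connected components of the heaviest colour.

Now assume property A. Choose $\mu_x$ with radius $T$ for the parameters $R=4$, $\varepsilon=1/2$. Then choose $\mu'_x$ with radius $T'$ for the parameters $R=T$, $\varepsilon=1/8$.

Given $\nu$, let $Y$ be a finite set containing $\operatorname{supp}\nu$ and the supports of the $\mu_x$ with $x\in\operatorname{supp}\nu$. Let $Z$ be a finite set containing the supports of the $\mu'_y$ with $y\in Y$.

We use correlated sampling, as in [KT]. Take independent uniform points $(z_i,u_i)\in Z\times[0,1]$. Let $\zeta(y)=z_i$ for the first $i$ with $u_i<\mu'_y(z_i)$. Then $\zeta(y)\in B(y,T')$ and
$$\Pr[\zeta(x)\ne\zeta(y)]\le1-\frac{\sum_z\min(\mu'_x(z),\mu'_y(z))}{\sum_z\max(\mu'_x(z),\mu'_y(z))}\le\|\mu'_x-\mu'_y\|_1.$$

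For $x\in\operatorname{supp}\nu$, the quantity $\beta(x)=\mu_x\{y:\zeta(y)\ne\zeta(x)\}$ thus has expectation at most $1/8$. Fix an outcome with $\int\beta\,d\nu\le1/8$, and set
$$U_z=\{x\in\operatorname{supp}\nu:\ \zeta(x)=z,\ \beta(x)\le1/4\}.$$
These sets have diameter at most $2T'$ and total mass at least $1/2$.

Let $x\in U_z$ and $x'\in U_{z'}$ with $z\ne z'$. The set $\zeta^{-1}(z)$ has $\mu_x$-measure at least $3/4$ and $\mu_{x'}$-measure at most $1/4$. Hence $\|\mu_x-\mu_{x'}\|_1\ge1$, and so $d(x,x')>4$. ∎

## 5.2 An isoperimetric lemma

The next lemma plays the role of the Hex theorem. Let $q,h\ge1$ and $N=(q+1)h$. Let $\Omega\subseteq[q]^N$ consist of the points that take every value exactly $h$ times. Two points of $\Omega$ are *neighbours* if one is obtained from the other by exchanging two entries with consecutive values.

**Lemma 5.3.** *Assign to each $t\in\Omega$ a set of coordinates $J(t)$ that contains every $j$ with $t_j=q$ and no $j$ with $t_j=0$. Call $t$ stable if $J(t')=J(t)$ for all its neighbours $t'$. Then the proportion of stable points is at most $4q\,(h+1)^{-2/q}$.*

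*Proof.* Let $a_k(t)$ be the number of $j\in J(t)$ with $t_j=k$, so that $a_0=0$ and $a_q=h$. Put
$$\omega(a)=\frac{a+1}{h-a+1},\qquad\lambda=(h+1)^{2/q}.$$
Since $\omega(h)/\omega(0)=\lambda^q$, for each $t$ we can choose a level $k<q$ with $\omega(a_{k+1})\ge\lambda\,\omega(a_k)$. In particular $a_{k+1}>a_k$.

Each stable $t$ now distributes one unit of mass. It divides it equally among the neighbours obtained by exchanging an entry $k$ outside $J(t)$ with an entry $k+1$ inside $J(t)$. There are $(h-a_k)a_{k+1}>0$ of these.

Suppose that $t'$ receives mass from $t$ at level $k$. Then $J(t)=J(t')$. So the numbers $a_k=a_k(t')-1$ and $a_{k+1}=a_{k+1}(t')+1$ of the sender are determined by $t'$ and $k$.

The sender is recovered from $t'$ by exchanging an entry $k$ inside $J(t')$ with an entry $k+1$ outside it. There are thus at most $(a_k+1)(h-a_{k+1}+1)$ senders. The mass that $t'$ receives at level $k$ is therefore at most
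$$\frac{(a_k+1)(h-a_{k+1}+1)}{(h-a_k)\,a_{k+1}}\le\frac{4\,\omega(a_k)}{\omega(a_{k+1})}\le\frac4\lambda.$$
Summing over $k$ and $t'$ shows that there are at most $4q|\Omega|/\lambda$ stable points. ∎

**Proposition 5.4.** *If $G$ is sparsifiable, then it has bounded geometry.*

*Proof.* Let $\gamma$ and $D$ be as in Definition 5.1, and put $s=4(D+5)$. It is enough to show that no ball $B(q)$ contains an infinite $s$-separated set.

Suppose that one does. Choose $h$ with $4q(h+1)^{-2/q}<\gamma$, and let $N=(q+1)h$. Lemma 4.1 gives a $1$-Lipschitz map $\Phi\colon[q]^N\to G$ that sends opposite faces at least $D+5$ apart.

Let $\nu$ be the image under $\Phi$ of the uniform measure on $\Omega$, and choose sets $U_i$ for $\nu$. Their $2$-neighbourhoods $U_i^+$ are disjoint and have diameter at most $D+4$. If $\Phi(t)\in U_i^+$, define
$$J(t)=\{j:\ t'_j=q\text{ for some }t'\in\Omega\text{ with }\Phi(t')\in U_i^+\}.$$
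For all other $t\in\Omega$, let $J(t)=\{j:t_j=q\}$.

No $U_i^+$ meets the images of two opposite faces, so $J$ satisfies the hypothesis of Lemma 5.3. Neighbours have images within distance $2$. Hence every $t$ with $\Phi(t)\in\bigcup U_i$ is stable. The stable points then have proportion at least $\gamma$, which contradicts Lemma 5.3. ∎

## 5.3 From bounded geometry to doubling

**Proposition 5.5.** *If $G$ has bounded geometry, then it is doubling.*

*Proof.* Take an integer $r_0\ge1$ witnessing bounded geometry, and put $r=2r_0$. Choose a set $F$ of $k$ elements such that every point of $B(r)$ is within $r_0$ of $F$. We claim that for every $m\ge1$,
$$|x|\ge mkr\quad\Longrightarrow\quad|f^{-m}x|\le|x|-mr_0\ \text{ for some }f\in F. \tag{6}$$

Write $x=s_1\cdots s_{mk}\,x'$ with $|s_i|=r$ and $|x'|=|x|-mkr$. Let
$$u_i=(s_1\cdots s_{i-1})\,s_i\,(s_1\cdots s_{i-1})^{-1}\in B(r).$$
Left multiplication by $u_i^{-1}$ deletes $s_i$ from any word that begins with $s_1\cdots s_i$.

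By the pigeonhole principle there are indices $i_1<\dots<i_m$ such that all the $u_{i_j}$ are within $r_0$ of the same $f\in F$. The element $u_{i_1}^{-1}\cdots u_{i_m}^{-1}x$ is obtained from $x$ by deleting $m$ of the $s_i$. So its norm is at most $|x|-mr$. By bi-invariance it is within $mr_0$ of $f^{-m}x$. This proves (6).

Now let $\varepsilon>0$, let $R$ be large, and put $m=\lfloor\varepsilon R/kr\rfloor$. Then $mr_0\ge\varepsilon R/4k$. Starting from any $x\in B(R)$, at most $\lceil4k/\varepsilon\rceil$ applications of (6) lead into $B(\varepsilon R)$. Hence $B(R)$ is covered by at most $(k+1)^{\lceil4k/\varepsilon\rceil}$ left translates of $B(\varepsilon R)$. ∎

*Proof of Theorem B.* Euclidean spaces have finite asymptotic dimension and property A, so item 1 implies items 2 and 3. Each of these implies item 4, by Lemma 5.2 and Proposition 5.4. Item 4 implies item 1, by Proposition 5.5 and Theorem 3.1.

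Assume that these conditions hold, and let $\pi\colon G\to\mathbb R^n$ be given by Theorem 3.1. Its coordinates are quasimorphisms bounded on $S$. Homogenizing them changes $\pi$ by a bounded amount, so we may assume that they lie in $Q_S(G)$. They are linearly independent because $\pi(G)$ is coarsely dense.

Any $\phi\in Q_S(G)$ is Lipschitz, and hence a coarse homomorphism. Every coarse homomorphism $\mathbb R^n\to\mathbb R$ is close to a linear map [LV, §12.2]. So there is a linear $\ell$ such that $\phi-\ell\circ\pi$ is bounded. Being homogeneous, this function vanishes. The coordinates of $\pi$ are therefore a basis of $Q_S(G)$, and any other basis differs from it by a linear isomorphism. ∎

# 6. Some Consequences

*Proof of Corollary C.* The first two statements follow from Theorem B. A homogeneous quasimorphism of $\mathbb Z$ is linear, so it vanishes if it is bounded on an infinite set. The lattices in the statement have no non-zero homogeneous quasimorphisms, by the theorem of Burger and Monod [BM]. ∎

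*Proof of Corollary D.* Coarse geodesicity, bounded geometry and asymptotic dimension are invariant under coarse equivalence. By Theorem B in the first case, and Theorem A in the second, $\Gamma$ is coarsely equivalent to some $\mathbb R^n$. Both spaces are quasi-geodesic, so they are quasi-isometric. A finitely generated group quasi-isometric to $\mathbb R^n$ is virtually $\mathbb Z^n$; see [Sh] for this theorem of Gromov and Pansu. ∎

*Proof of Corollary E.* By Theorem A we may assume that the homomorphism is $f\colon H\to\mathbb R^n$. Every bounded subset of $f(H)$ lies in the $1$-neighbourhood of $f(F)$ for some finite set $F\subseteq H$ containing $e$. Finite sets are bounded, because $H$ is coarsely connected. So the images of bounded neighbourhoods of $e$ coarsely exhaust $f(H)$. This is the criterion of [LV, §7.4] for the existence of a coarse kernel. ∎

# 7. Some Comments and Questions

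**Remark 7.1.** In Theorem B, property A cannot be weakened to coarse embeddability in Hilbert space. The group $\bigoplus_{\mathbb N}\mathbb Z/2$ with the Hamming metric embeds coarsely in Hilbert space and is not Euclidean.

**Remark 7.2.** Geodesicity is needed in both theorems. With a proper invariant metric, $\bigoplus_{\mathbb N}\mathbb Z/2$ is unbounded and has asymptotic dimension $0$. Similarly, $\bigoplus_{\mathbb N}\mathbb Z$ has property A and infinite asymptotic dimension.

**Question 7.3.** Is every coarsely connected coarse group of finite asymptotic dimension isomorphic to the product of some $\mathbb R^n$ with a coarse group of asymptotic dimension $0$?

Exact associativity was used in Propositions 5.4 and 5.5. In the first, the number $N$ of paths is chosen after the scale $D$, so we need the constant $a_N$ of Lemma 4.1 to be bounded in $N$. In the second, we delete many letters from a long word at no cost. We do not know whether this use can be avoided.

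**Question 7.4.** Is every coarsely geodesic coarse group with property A, or with bounded geometry, isomorphic to some $\mathbb R^n$?

# References

[BGKM] M. Brandenbursky, Ś. Gal, J. Kędra, M. Marcinkowski, *The cancellation norm and the geometry of bi-invariant word metrics*, Glasg. Math. J. 58 (2016).

[BIP] D. Burago, S. Ivanov, L. Polterovich, *Conjugation-invariant norms on groups of geometric origin*, Adv. Stud. Pure Math. 52 (2008).

[BM] M. Burger, N. Monod, *Continuous bounded cohomology and applications to rigidity theory*, Geom. Funct. Anal. 12 (2002).

[BNSWW] J. Brodzki, G. Niblo, J. Špakula, R. Willett, N. Wright, *Uniform local amenability*, J. Noncommut. Geom. 7 (2013).

[CDGPW] S. Chu, G. Domat, C. Gao, A. Prasanna, A. Wright, *The infinite dimensional geometry of conjugation invariant generating sets*, arXiv:2506.18618.

[CTWY] X. Chen, R. Tessera, X. Wang, G. Yu, *Metric sparsification and operator norm localization*, Adv. Math. 218 (2008).

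[Ga] D. Gale, *The game of Hex and the Brouwer fixed-point theorem*, Amer. Math. Monthly 86 (1979).

[GK] Ś. Gal, J. Kędra, *On bi-invariant word metrics*, J. Topol. Anal. 3 (2011).

[GM] S. Grosser, M. Moskowitz, *Compactness conditions in topological groups*, J. Reine Angew. Math. 246 (1971).

[GP] A. Gleason, R. Palais, *On a class of transformation groups*, Amer. J. Math. 79 (1957).

[Hr] E. Hrushovski, *Beyond the Lascar group*, arXiv:2011.12009.

[KKMMM] M. Kawasaki, M. Kimura, S. Maruyama, T. Matsushita, M. Mimura, *Coarse geometry of stable mixed commutator length I, II*, arXiv:2605.19843, arXiv:2611.16600.

[KT] J. Kleinberg, É. Tardos, *Approximation algorithms for classification problems with pairwise relationships*, J. ACM 49 (2002).

[LV] A. Leitner, F. Vigolo, *An Invitation to Coarse Groups*, Lecture Notes in Math. 2339, Springer; arXiv:2203.08591.

[MZ] D. Montgomery, L. Zippin, *Topological Transformation Groups*, Interscience, 1955.

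[Ne] B. H. Neumann, *Groups with finite classes of conjugate elements*, Proc. London Math. Soc. (3) 1 (1951).

[No] P. Nowak, *Coarsely embeddable metric spaces without Property A*, J. Funct. Anal. 252 (2007).

[Po] D. H. J. Polymath, *Homogeneous length functions on groups*, Algebra Number Theory 12 (2018).

[Sh] Y. Shalom, *Harmonic analysis, cohomology, and the large-scale geometry of amenable groups*, Acta Math. 192 (2004).

[Yu] G. Yu, *The coarse Baum–Connes conjecture for spaces which admit a uniform embedding into Hilbert space*, Invent. Math. 139 (2000).
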